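# Giant Wilson loops to all orders in 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $1/N$ expansion of the rank-$k$ symmetric and antisymmetric circular Wilson loops in $\mathcal N=4$ super-Yang-Mills theory to all orders, at fixed $k/N$ and arbitrary 't Hooft coupling. Beyond the first correction, every coefficient is a universal local expression in two one-dimensional integrals. For the symmetric loop we prove that the expansion is uniform across the Bose condensation point, with analytic coefficients. We also prove that at strong coupling this loop equals the $k$-wound loop up to exponentially small terms. For the antisymmetric loop we prove a conjecture of Okuyama on the strong-coupling coefficients and sum the two leading ones over all orders in $1/N$. We find the term of order $N^0\lambda^0$, the order of the one-loop D5-brane determinant, including its constant.

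## 1. Introduction

Localization reduces the circular Wilson loop of $\mathcal N=4$ super-Yang-Mills theory to a Gaussian matrix integral [1–3]. In symmetric and antisymmetric representations of rank $k\sim N$ the loop is dual to a D3- or D5-brane, and the classical brane actions agree with the matrix model [4–7]. The one-loop brane calculations [8–10] do not.

The latest analysis of the matrix model is due to Chen, Mishnyakov and Zarembo [11]. They wrote the generating functions as Fredholm determinants and computed two orders in $1/N$. They then extracted the first correction to each Wilson loop at leading order in strong coupling, confirming [12–14], and asked how the calculation continues.

For the generating functions, higher orders follow from topological recursion, as shown by Okuyama [15]; see also [16]. Less is known at fixed rank. For the antisymmetric loop, the planar strong-coupling series was found in [17], and the leading strong-coupling term of the first four orders in [15]. The symmetric loop is harder, because its saddle point runs into the eigenvalue cut. It has been treated through the first correction, either by continuation to a second sheet [7, 11] or by isolating the largest eigenvalue [18, 14].

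Here we treat all orders at fixed rank. The main new tool is a double integral for the symmetric loop whose saddle point stays regular when the usual one reaches the cut.

### 1.1 Summary of the results

Put $\ell=\sqrt\lambda$ and $f=k/N$. After rescaling the Hermitian matrix $X$, the $U(N)$ Wilson loop is

$$
W_R=\big\langle \operatorname{Tr}_R e^{\ell X}\big\rangle,\qquad \langle\,\cdot\,\rangle=\frac1{Z_0}\int dX\,e^{-2N\operatorname{Tr}X^2}(\,\cdot\,).\tag{1.1}
$$

The $SU(N)$ loop is $e^{-\lambda f^2/8}W_R$. Let $\rho(x)=\frac2\pi\sqrt{1-x^2}$ and $g(x)=\pm\log(1\pm e^{\ell x})$. Upper signs refer to the antisymmetric representation $A_k$ and lower signs to the symmetric one $S_k$. Writing $g(\cos\phi-u)=\sum_{m\ge0}g_m\cos m\phi$, define

$$
\mathcal F_0(u)=\int_{-1}^1\rho(x)\,g(x-u)\,dx,\qquad \mathcal F_1(u)=\frac18\sum_{m\ge1}m\,g_m^2,\tag{1.2}
$$

$$
\omega(u)=\frac1{2\pi}\int_{-1}^1\frac{g'(x-u)\,dx}{\sqrt{1-x^2}},\qquad \nu(u)=\frac1{2\pi}\int_{-1}^1\frac{x\,g'(x-u)\,dx}{\sqrt{1-x^2}}.\tag{1.3}
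$$

The last two are the leading-order potentials of [11]. The saddle point $u_*$ solves

$$
f=\int_{-1}^1\frac{\rho(x)\,dx}{e^{\ell(u_*-x)}\pm1}.\tag{1.4}
$$

In the symmetric case a solution $u_*>1$ exists only for $f<f_c$, where $f_c$ is the value of the integral at $u_*=1$.

**I. Finite coupling.** For every $\lambda>0$ there is a complete asymptotic expansion

$$
\log W_{A_k,S_k}\simeq-\frac12\log N+\sum_{n\ge0}N^{1-n}E_n(f,\lambda).\tag{1.5}
$$

It is uniform on compact subsets of $0<f<1$ for $A_k$ and of $0<f<\infty$ for $S_k$. All $E_n$ are real-analytic in $f$, including at $f_c$. When $u_*$ exists,

$$
E_0=\mathcal F_0+f\ell u_*,\qquad E_1=\mathcal F_1-\frac12\log\frac{8\pi\nu}\lambda ,\tag{1.6}
$$

with all functions evaluated at $u_*$. For $n\ge2$, $E_n$ is a polynomial in $\nu^{\pm1}$ and the derivatives of $\omega$ and $\nu$. The polynomial has rational coefficients, is the same for both representations, and does not contain $\omega$ itself. The first one is

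$$
E_2=\frac{\nu^3}6-\frac\nu{12}+\frac{5\omega'}{24}+\frac{\nu''}{32\nu^2}-\frac{5\nu'^2}{96\nu^3}.\tag{1.7}
$$

Formulas valid for all $f$ in the symmetric case are given in (3.8).

**II. Antisymmetric loop at strong coupling.** Let $\pi f=\theta-\sin\theta\cos\theta$. For every $n\ge2$, as $\lambda\to\infty$,

$$
E_n\simeq\sum_{j\ge0}\Big(\frac{\sqrt\lambda}{2\pi}\Big)^{n+1-2j}P_{n,j}(\sin\theta),\tag{1.8}
$$

where the $P_{n,j}$ are Laurent polynomials with rational coefficients. Okuyama conjectured that the leading coefficients, $j=0$, are trigonometric functions of $\theta$ [15, below Eq. (4.23)]. For $SU(N)$ the same form holds at $n=1$, except for the term $j=1$:

$$
E_1-\frac{\lambda f^2}8=\frac{\lambda\sin^4\theta}{8\pi^2}-\frac1{12}\log\frac{\sqrt\lambda\sin^2\theta}\pi-\frac12\log\frac{4\sin\theta}{\sqrt\lambda}+\frac1{12}+\zeta'(-1)+O(\lambda^{-1}).\tag{1.9}
$$

The first term is the result of [12, 11], and the third is the Gaussian factor found in [10]. The other terms are new.

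The series can be summed over $n$. Put $b=\sqrt\lambda/(2\pi N)$ and define $\vartheta=\theta+O(b)$, $r=1+O(b)$ and $a$ by

$$
a=r\sin\vartheta,\qquad r^2=1+ba,\qquad \pi f=\vartheta-r^2\sin\vartheta\cos\vartheta.\tag{1.10}
$$

The double expansion of the $SU(N)$ loop rearranges into $\log W_{A_k}=N^2\mathcal E_0+\mathcal E_1+N^{-2}\mathcal E_2+\dots$. As series in $b$,

$$
\mathcal E_0=\frac{ba^3(8+3ba)}6-\frac{ba}2-\frac{7b^2a^2}4-\frac{b^3a^3}2+\frac12\log(1+ba),\tag{1.11}
$$

$$
\mathcal E_1=\frac a{6b}-\frac1{12}\log\frac{\sqrt\lambda\,a^2}\pi-\frac12\log\frac{2a}{\pi b}-\frac1{24}\log\Big(1-ba\cot^2\vartheta+\frac{b^2}4\Big)+\zeta'(-1).\tag{1.12}
$$

**III. Symmetric loop at strong coupling.** With $\kappa=\sqrt\lambda f/4$, the $k$-wound loop is [2]

$$
\mathsf W(\kappa)=\big\langle\operatorname{Tr}e^{k\ell X}\big\rangle=e^{2N\kappa^2}L^1_{N-1}(-4N\kappa^2).\tag{1.13}
$$

Let $\kappa$ range over a compact subset of $(0,\infty)$, and fix $\delta>0$ so that $d=\sqrt{1+\kappa^2}-1-\delta$ is positive on it. There are $c,C,\lambda_0>0$ such that, for all $N$ and all $\lambda\ge\lambda_0$,

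$$
0\le\log\frac{W_{S_k}}{\mathsf W(\kappa)}\le2Ne^{-d\sqrt\lambda}+Ce^{-cN}.\tag{1.14}
$$

No order of limits is assumed, so (1.14) also covers fixed Yang–Mills coupling. Moreover, each $E_n$ differs from the corresponding coefficient of $\log\mathsf W$ by $O(e^{-d\sqrt\lambda})$. Up to such terms,

$$
\begin{aligned}
\log W_{S_k}={}&2N\big(\kappa\sqrt{1+\kappa^2}+\operatorname{arcsinh}\kappa\big)-\frac12\log\big(32\pi N\kappa^3\sqrt{1+\kappa^2}\big)\\
&-\frac{9+12\kappa^2+8\kappa^4}{96N\kappa(1+\kappa^2)^{3/2}}+O(N^{-2}).
\end{aligned}\tag{1.15}
$$

## 2. Generating functions

### 2.1 Large-N expansion

Set $t=e^{-\ell u}$. The characters are generated by $\det(1\pm te^{\ell X})^{\pm1}$, whose average is

$$
D(u)=\big\langle e^{\operatorname{Tr}g(X-u)}\big\rangle .\tag{2.1}
$$

This is the Fredholm determinant of [11] with symbol $e^g-1$. In the symmetric case $u$ is taken off the real axis.

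Let $R_{j,m}$ be the coefficient of $N^{2-2j-m}$ in the connected Gaussian correlator of $m$ resolvents $\operatorname{Tr}(x_i-X)^{-1}$. If $g(x-u)$ is holomorphic near $[-1,1]$, then

$$
\log D\simeq\sum_{n\ge0}N^{1-n}\mathcal F_n,\qquad \mathcal F_n=\sum_{\substack{2j+m=n+1\\ m\ge1}}\frac1{m!}\oint R_{j,m}\prod_{i=1}^m g(x_i-u)\frac{dx_i}{2\pi i},\tag{2.2}
$$

where the contours surround $[-1,1]$. This is the expansion used in [15]. For real $g$ it is a case of the theorem of Borot and Guionnet [19]. Lemma A in Appendix A extends it to the complex and singular symbols that we need.

The first two terms are (1.2), and they obey [11]

$$
\mathcal F_0''=4\nu,\qquad \mathcal F_1'=-2\omega\nu.\tag{2.3}
$$

### 2.2 Higher orders from the leading potentials

For $2j+m\ge3$ the loop equations give $R_{j,m}$ as a finite rational linear combination of products of the functions $x_i^e(x_i^2-1)^{-q-1/2}$, with $e\in\{0,1\}$ and $q\ge1$ [20, 21].

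These functions have the same span as the derivatives $\partial_x^q\big[x^e(x^2-1)^{-1/2}\big]$ with $q\ge1$. Indeed, differentiation raises $q$ by one and exchanges the two values of $e$, up to terms of lower $q$, so the change of basis is triangular. Integration by parts gives

$$
\oint\frac{dx}{2\pi i}\,g(x-u)\,\partial_x^q\frac{(1,\;x)}{\sqrt{x^2-1}}=-2\,\partial_u^{q-1}(\omega,\;\nu).\tag{2.4}
$$

Hence for $n\ge2$ the coefficient $\mathcal F_n$ is a differential polynomial in $\omega$ and $\nu$ with rational coefficients. Its genus-$j$ part has degree $n+1-2j$. The reduction to the leading potentials seen at first order in [11] therefore holds for the free energy at every order.

For example, the correlators

$$
R_{0,3}=\frac{1+x_1x_2+x_2x_3+x_3x_1}{8\prod_i(x_i^2-1)^{3/2}},\qquad R_{1,1}=\frac1{16(x^2-1)^{5/2}}
$$

give

$$
\mathcal F_2=\frac{\nu^3}6+\frac{\omega^2\nu}2-\frac{\omega'+2\nu}{24},\tag{2.5}
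$$

which is a compact form of Eq. (3.21) of [15].

## 3. Saddle-point analysis

The coefficient of $t^k$ is associated with the integral

$$
I=\ell\int_{u_*-i\pi/\ell}^{u_*+i\pi/\ell}\frac{du}{2\pi i}\,e^{k\ell u}D(u).\tag{3.1}
$$

We first compute the contribution of the saddle point. We then show that it gives the Wilson loop.

### 3.1 Expansion at the saddle point

The condition $\mathcal F_0'+f\ell=0$ is (1.4), and $\nu(u_*)>0$ because $g''>0$. A neighbourhood of $u_*$ contributes

$$
\frac{\ell\,e^{NE_0}}{\sqrt{8\pi N\nu}}\;e^{-\partial_z^2/(8N\nu)}\exp\Big[N\sum_{m\ge3}\mathcal F_0^{(m)}\frac{z^m}{m!}+\sum_{n\ge1}N^{1-n}\mathcal F_n(u_*+z)\Big]\Big|_{z=0}.\tag{3.2}
$$

This gives (1.6). By (2.3) and Section 2.2, each higher $E_n$ is a polynomial in $\nu^{-1}$, $\omega$, $\nu$ and their derivatives.

Assign degree one to $N$, to the potentials and to their derivatives. The propagator in (3.2) then has degree $-2$, and a genus-$j$ vertex has degree $2-2j$. Every connected diagram thus has even degree at most two. It follows that the monomials of $E_n$ have degrees $n+1-2j$ with $j\ge0$.

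To eliminate $\omega$, replace $g(x)$ by $g(x)+2\mu x$ and $f\ell$ by $f\ell+2\mu$. This leaves $u_*$ and $\nu$ unchanged and sends $\omega$ to $\omega+\mu$. Completing the square in the matrix integral gives

$$
D(u)\ \longmapsto\ e^{\mu^2/2-2\mu Nu}\,D\Big(u-\frac\mu{2N}\Big).
$$

After a shift of $u$, the saddle-point contribution is multiplied by the $N$-independent factor $e^{\mu^2/2+\mu f\ell/2}$. So $E_n$ is unchanged for $n\ge2$. Choosing $\mu=-\omega(u_*)$ shows that the undifferentiated $\omega$ may be set to zero.

With this simplification $\mathcal F_1'=0$ and $\mathcal F_1''=-2\omega'\nu$ at the saddle, and

$$
E_2=\mathcal F_2-\frac{\mathcal F_1''}{2\mathcal F_0''}+\frac{\mathcal F_0^{(4)}}{8(\mathcal F_0'')^2}-\frac{5(\mathcal F_0''')^2}{24(\mathcal F_0'')^3}.
$$

Substituting (2.3) and (2.5) gives (1.7).

### 3.2 Antisymmetric representation

Here $W_{A_k}=I$ exactly. Fix a small $\eta>0$. For $|\operatorname{Im}u|\le\eta$ the expansion (2.2) holds. On the rest of the contour,

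$$
|1+e^{\ell(x-u)}|\le|1+e^{\ell(x-u_*-i\eta)}|<1+e^{\ell(x-u_*)}.
$$

Lemma A, applied to the middle function, shows that this part is exponentially smaller than (3.2). This proves Result I for $A_k$.

### 3.3 Symmetric representation

**A double integral.** We start from the Weyl formula

$$
\operatorname{Tr}_{S_k}e^{\ell X}=\sum_ie^{k\ell x_i}\prod_{j\ne i}\big(1-e^{\ell(x_j-x_i)}\big)^{-1}.
$$

Remove the pole from the Bose factor by defining

$$
w_u(x)=\frac{\ell(u-x)}{1-e^{\ell(x-u)}},\qquad T(u)=\int_{-1}^1\rho(x)\log w_u(x)\,dx.
$$

Both $\log w_u(x)$ and $T(u)$ are holomorphic in $u$ in a strip about the real axis. Also $T''<0$ on that axis, because the second derivative of $\log[y/(1-e^{-y})]$ is $1/(4\sinh^2\frac y2)-1/y^2<0$.

Let $\langle\cdot\rangle_n$ be the average over $n\times n$ matrices with weight $e^{-2N\operatorname{Tr}X^2}$. Let $h_n=n!\,(4N)^{-n}\sqrt{\pi/2N}$ be the squared norms of the monic Hermite polynomials. Define

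$$
Q_n^w(z)=\frac{w(z)e^{-2Nz^2}}{h_{n-1}}\big\langle\det[(z-X)w(X)]\big\rangle_{n-1},
$$

and write $Q_n$ when $w=1$. Averaging the Weyl formula, with $x_i=u$ singled out, gives

$$
W_{S_k}=\ell^{1-N}\int_{-\infty}^\infty du\;e^{k\ell u}\,Q_N^{w_u}(u).\tag{3.3}
$$

Since $0<w_u(x)\le1+\ell|u-x|$, the integrand is bounded by $[C(1+u^2)]^Ne^{k\ell u-2Nu^2}$. We may therefore restrict to $|u|\le M$ with $M$ large and fixed.

Lemma B in Appendix B gives the exact decomposition

$$
Q_N^{w_u}(u)=e^{NT(u)}\big[\alpha_N(u)Q_N(u)+\beta_N(u)Q_{N+1}(u)\big].\tag{3.4}
$$

Here $\alpha_N$ and $\beta_N$ have uniform expansions in powers of $1/N$ on a complex neighbourhood of $[-M,M]$, including the edges $u=\pm1$. All the edge behaviour is carried by the Hermite functions. For these, the Rodrigues formula gives

$$
Q_n(u)=\frac{(-\partial_u)^{n-1}}{(n-1)!}\sqrt{\frac{2N}\pi}\,e^{-2Nu^2}=\frac{(2N)^n}{(n-1)!}\int_{p_0+i\mathbb R}\frac{dp}{2\pi i}\,p^{n-1}e^{N(p^2/2-2pu)}
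$$

with any real $p_0$. Up to the negligible tails,

$$
W_{S_k}=\frac{\ell^{1-N}(2N)^N}{(N-1)!}\int_{-M}^Mdu\int_{p_0+i\mathbb R}\frac{dp}{2\pi i\,p}\,(\alpha_N+2p\beta_N)\,e^{N\Psi(u,p)},\tag{3.5}
$$

$$
\Psi(u,p)=(f\ell-2p)u+T(u)+\log p+\frac{p^2}2.\tag{3.6}
$$

**The critical point.** The equations for a critical point $(u_*,p_*)$ of $\Psi$ are

$$
u=\frac12\Big(p+\frac1p\Big),\qquad f\ell=2p-T'(u).\tag{3.7}
$$

For $p<1$ we have $\int\rho\,dx/(u-x)=2p$, and (3.7) reduces to (1.4). The point $p=1$ corresponds to $f_c$. Along the curve (3.7),

$$
2p^2\ell\,\frac{df}{dp}=\Delta,\qquad \Delta=4p^2+(1-p^2)T''(u).
$$

For $p\ge1$, $\Delta>0$ by concavity of $T$. For $p<1$, $\Delta>0$ because the integral (1.4) has a negative $u$-derivative. Thus $p\mapsto f$ is an analytic diffeomorphism of $(0,\infty)$.

Write $\log w_u(\cos\phi)=\sum_m\tau_m(u)\cos m\phi$. For $p<1$,

$$
g(x-u)=\log w_u(x)-\log\ell(u-x),\qquad -\log(u-\cos\phi)=\log2p+2\sum_{m\ge1}\frac{p^m}m\cos m\phi .
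$$

Substitution in (1.2), (1.3) and (1.6) gives

$$
\begin{aligned}
E_0&=f\ell u+T(u)+\log\frac{2p}\ell-\frac{p^2}2, &\qquad \omega&=\frac p{1-p^2}-\frac{\tau_0'}2,\\
E_1&=\sum_{m\ge1}\Big(\frac{\tau_mp^m}2+\frac{m\tau_m^2}8\Big)-\frac12\log\frac{2\pi\Delta}\lambda, &\qquad \nu&=\frac{p^2}{1-p^2}+\frac{T''}4.
\end{aligned}\tag{3.8}
$$

The singularities of $\log w_u(x)$ lie at $x=u+2\pi in/\ell$ with $n\neq0$. They are outside the ellipse through $u$ with foci $\pm1$, so the series converges for every $p>0$. Both $E_0$ and $E_1$ are therefore analytic for all $p>0$. Note also that $E_0=\Psi(u_*,p_*)+1+\log(2/\ell)$, in agreement with the prefactor of (3.5).

**Below the condensation point.** Let $p_*<1$. For fixed $X$, closing the contour of (3.1) to the left picks up the terms of the Weyl formula with $x_i<u_*$. Hence $W_{S_k}-I$ is the part of (3.3) with $u>u_*$.

Estimate this part by (3.5) with $p_0=1/p_*>1$. We have

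$$
\operatorname{Re}\Psi(u,p_0+iq)=\Psi(u,p_0)+\frac12\log\Big(1+\frac{q^2}{p_0^2}\Big)-\frac{q^2}2\le\Psi(u,p_0).\tag{3.9}
$$

For $u\ge u_*$, concavity gives $\partial_u\Psi(u,p_0)\le2p_*-2p_0<0$. Also $\partial_p\Psi(u_*,p)=p+1/p-2u_*$ is negative between $p_*$ and $p_0$. Therefore $\Psi(u,p_0)\le\Psi(u_*,p_0)<\Psi(u_*,p_*)$, and $W_{S_k}-I$ is exponentially smaller than $e^{NE_0}$.

Lemma A applies on the whole contour of $I$, with an exponentially small and integrable error near the real axis. Along this contour $\operatorname{Re}\mathcal F_0$ decreases strictly with $|\operatorname{Im}u|$. So $W_{S_k}$ has the expansion (3.2).

**At and above the condensation point.** Let $p_*^{-2}\le1+\epsilon$ with $\epsilon>0$ small. This range contains $f\ge f_c$ and overlaps the previous one. In (3.5) take $p=p_*+iq$, and for each $q$ move the $u$-contour to

$$
u=u_1-i\epsilon\tanh q,\qquad -M\le u_1\le M.
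$$

The connecting segments at $u_1=\pm M$ are negligible, since $\Psi(u_1,p_*)$ is strictly concave with its maximum at $u_*$.

The shift changes $\operatorname{Re}\Psi$ by $-2\epsilon q\tanh q+O(\epsilon^2\tanh^2q)$, which is at most $-\epsilon q\tanh q$. In addition,

$$
\log\Big(1+\frac{q^2}{p_*^2}\Big)\le\log(1+q^2)+\frac{\epsilon q^2}{1+q^2}\le\log(1+q^2)+\epsilon q\tanh q.
$$

On the new contour we thus have

$$
\begin{aligned}
\operatorname{Re}\Psi&\le\Psi(u_1,p_*)+\frac12\big[\log(1+q^2)-q^2-\epsilon q\tanh q\big]\\
&\le\Psi(u_*,p_*)-c\big[(u_1-u_*)^2+q^2\big].
\end{aligned}
$$

The real part has a unique nondegenerate maximum, and it sits at the critical point. The saddle-point method gives

$$
W_{S_k}\simeq N^{-1/2}e^{NE_0}\sum_{n\ge0}c_n(f)N^{-n},
$$

locally uniformly in $f$ and with analytic coefficients.

On the overlap this expansion must coincide with (3.2). By analyticity, $c_0=e^{E_1}\ne0$ throughout, with $E_1$ as in (3.8). Likewise the higher $E_n$ are the polynomials of Section 3.1 evaluated on the potentials (3.8). Their apparent poles at $p=1$ must cancel. This completes the proof of Result I, and justifies the second-sheet prescription of [7, 11] at every order.

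## 4. Strong coupling

### 4.1 Antisymmetric representation

The function $g$ is the convolution of $\ell\max(x,0)$ with the probability density $\ell/(4\cosh^2\frac{\ell x}2)$. Expanding in the moments of this density gives the Sommerfeld series, as in [17]. With $s=\sqrt{1-u^2}$,

$$
\omega\simeq\frac\ell{2\pi}\mathsf S[\arccos u],\qquad \nu\simeq\frac\ell{2\pi}\mathsf S[s],\qquad \mathcal F_0'\simeq-\frac\ell\pi\mathsf S[\arccos u-us],\tag{4.1}
$$

$$
\mathsf S=\frac{\pi\partial_u/\ell}{\sin(\pi\partial_u/\ell)}=1+\frac{\pi^2}{6\lambda}\partial_u^2+\dots
$$

These expansions hold with all derivatives on compact subsets of $|u|<1$.

**Higher orders.** The derivative of $\arccos u-us$ is $-2s$. The saddle-point equation can therefore be solved recursively:

$$
u_*=\cos\theta+\frac{\pi^2\cos\theta}{6\lambda\sin^2\theta}+\dots\tag{4.2}
$$

This is a series in $\pi^2/\lambda$ with coefficients in the ring $\mathbb Q[\cos\theta,\sin\theta,1/\sin\theta]$. After division by $\ell/2\pi$, the same is true of $\nu$ and of all derivatives of $\nu$ and $\omega$ at $u_*$.

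Only $\omega$ itself contains $\theta$ outside a trigonometric function, and it is absent from $E_n$. The degree count of Section 3.1 now gives (1.8) with coefficients in this ring. Finally, the $SU(N)$ loop is invariant under $k\to N-k$, that is $\theta\to\pi-\theta$. This removes the odd powers of $\cos\theta$ and proves (1.8).

**First correction.** Put $H=\mathcal F_1-\frac18(\mathcal F_0')^2$, so that $H(u_*)=\mathcal F_1-\lambda f^2/8$. By (2.3) and (4.1),

$$
H'=-\nu(2\omega+\mathcal F_0')\simeq-\frac\lambda{2\pi^2}\mathsf S[s]\,\mathsf S[us]=-\frac{\lambda us^2}{2\pi^2}+\frac16\Big(u+\frac u{s^2}\Big)+O(\lambda^{-1}).
$$

Each further coefficient is $u$ times a Laurent polynomial in $s^2$. At large $u$ we have $s''=O(u^{-3})$, $(us)''=O(1)$ and $(us)''''=O(u^{-6})$, so these coefficients are $O(u^{-3})$. They contain no term $u/s^2$ and integrate to Laurent polynomials.

The integration constant is computed in Appendix C:

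$$
H(0)=\frac\lambda{8\pi^2}-\frac1{12}\log\frac\ell\pi+\frac1{12}+\zeta'(-1)+O(\lambda^{-1}).\tag{4.3}
$$

The remainder is a series in $\pi^2/\lambda$ with rational coefficients. Hence

$$
H(u)=\frac{\lambda s^4}{8\pi^2}+\frac{u^2}{12}-\frac1{12}\log\frac{\ell s^2}\pi+\frac1{12}+\zeta'(-1)+O(\lambda^{-1}).
$$

The shift (4.2) in the first term produces $-\cos^2\theta/12$, which cancels the second term. Adding $-\frac12\log(8\pi\nu/\lambda)$ gives (1.9).

### 4.2 Resummation

Collect (2.2) by genus as $\sum_jN^{2-2j}G_j$. Then $G_j$ is the genus-$j$ one-cut free energy for the potential $V=2x^2-v(x)$, expanded in powers of $v=g(x-u)/N$.

We recall the standard formulas [20]. Parametrize the cut by $x=x_0+r\cos\phi$ and write $V'=\sum_mV_m\cos m\phi$. Then

$$
V_0=0,\qquad rV_1=4,\qquad \rho_V=\frac1{2\pi}\sum_mV_m\sin m\phi,
$$

$$
\delta G_0=\int\rho_V\,\delta v\,dx,\qquad G_1=-\frac1{24}\log(r^4M_+M_-),
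$$

where $M_\pm$ are the endpoint values of $\pi\rho_V/(2r\sin\phi)$.

By Section 2.2 and (4.1), in every $\mathcal F_n$ with $n\neq1$ the strong-coupling expansion amounts to the substitution

$$
v=2\pi b\max(x-u,0)+\frac\pi{12bN^2}\,\delta(x-u)+O(N^{-4}).\tag{4.4}
$$

For $\mathcal F_1$ this is valid at leading order, and the next term is known from Section 4.1.

**Leading term.** Keep the first term of (4.4) and put $u=x_0+r\cos\vartheta$. Then $V_0=4x_0-2b\vartheta$, and $V_m=4r\delta_{m1}-\frac{4b}m\sin m\vartheta$ for $m\ge1$. This gives $x_0=b\vartheta/2$, $r^2=1+ba$ with $a=r\sin\vartheta$, and

$$
\rho_V=\frac{2r}\pi\sin\phi-\frac b\pi\log\left|\frac{\sin\frac{\vartheta+\phi}2}{\sin\frac{\vartheta-\phi}2}\right|.\tag{4.5}
$$

This density was found in [15]. We now compute the free energy at fixed rank.

The saddle-point equation is $f=\int_{x>u}\rho_V\,dx$. The identity $\int\rho_VV'dx=0$ turns it into

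$$
2\pi bf=4\int x\rho_V\,dx=4x_0+\tfrac12r^2V_2,
$$

which is the last equation in (1.10). For $SU(N)$ we have $\mathcal E_0=G_0+2\pi bfu-\frac12\pi^2b^2f^2$, so

$$
\partial_f\mathcal E_0=2\pi bu-\pi^2b^2f=\pi b\,(2+ba)\,r\cos\vartheta.
$$

Differentiating (1.10) and $u=b\vartheta/2+r\cos\vartheta$ at fixed $b$ gives

$$
\pi\,df=-2a\,du,\qquad r\cos\vartheta\,du=\Big[\frac{b(4+3ba)}{4(1+ba)}-a\Big]da.\tag{4.6}
$$

Therefore

$$
\frac{d\mathcal E_0}{da}=2ba(2+ba)\Big[a-\frac{b(4+3ba)}{4(1+ba)}\Big],
$$

which integrates to (1.11). There is no integration constant. At fixed $\vartheta$ the solution is analytic in $|b|<2$, and as $\vartheta\to0$ it tends to the semicircle, with $u\to1$, $f\to0$ and hence $\mathcal E_0\to0$.

**Subleading term.** There are three contributions of order $N^0$.

The first is the Gaussian integral over $u$. By (4.6), $G_0''=-2\pi b\,df/du=4ba$, so this integral contributes $-\frac12\log(2a/\pi b)$.

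The second is $G_1$. From (4.5), $M_+=1-\frac b{2r}\cot\frac\vartheta2$ and $M_-=1-\frac b{2r}\tan\frac\vartheta2$. Thus

$$
G_1=-\frac1{12}\log r-\frac1{24}\log\Big(1-ba\cot^2\vartheta+\frac{b^2}4\Big).
$$

The third comes from the delta function in (4.4), which contributes $\frac\pi{12b}\rho_V(x)$ at $x=u$. Near that point,

$$
\frac\pi{12b}\rho_V(x)=\frac a{6b}-\frac1{12}\log\frac{2a^2}{r|x-u|}+o(1).
$$

At fixed $u$ the divergent term is independent of $b$. It therefore affects only $\mathcal F_1$, the one coefficient for which (4.4) was not claimed at this order. The contribution is

$$
\frac a{6b}-\frac1{12}\log\frac{a^2}r+C(u,\lambda),
$$

with $C$ independent of $b$. Since $a=\sin\theta+b/2+O(b^2)$, comparison with (1.9) fixes $C=\zeta'(-1)-\frac1{12}\log(\ell/\pi)$ for all $u$. The three contributions add up to (1.12), which completes Result II.

Two checks are available. Expanding (1.11) gives

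$$
\mathcal E_0=\tfrac43b\sin^3\theta+\tfrac12b^2\sin^4\theta+\tfrac16b^3\sin^3\theta+\tfrac1{24}b^4\sin^2\theta\,(2-\sin^2\theta)+\dots,
$$

the four terms known from [15]. The term linear in $b$ in (1.12) is $-b(4+\sin^2\theta)/(16\sin\theta)$. The same value follows independently from (1.7), (4.1) and (4.2).

### 4.3 Symmetric representation

**Finite $N$.** The character of $S_k$ is a sum of positive monomials that includes those of $\operatorname{Tr}e^{k\ell X}$. This gives the lower bound in (1.14).

For the upper bound, order the eigenvalues as $x_1\ge x_2\ge\dots$ and recall that $k\ell=4N\kappa$. If $x_1-x_2\ge d$, summing geometric series bounds the character by $e^{4N\kappa x_1}(1-e^{-\ell d})^{-N}$. Otherwise we bound it by $e^{4N\kappa x_1}\dim S_k$. In that case either $x_2>1+\delta/2$ or $x_1<\sqrt{1+\kappa^2}-\delta/2$.

The eigenvalues form a determinantal process, so their two-point density is at most the product of the one-point densities $\rho_1$. Hence

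$$
\big\langle e^{4N\kappa x_1};\ x_2>1+\tfrac\delta2\big\rangle\le\mathsf W(\kappa)\int_{1+\delta/2}^\infty\rho_1\,dx\le Ce^{-c'N}\mathsf W(\kappa).
$$

For the other event,

$$
\big\langle e^{4N\kappa x_1};\ x_1<\sqrt{1+\kappa^2}-\tfrac\delta2\big\rangle\le e^{N\delta(\sqrt{1+\kappa^2}-\delta/2)}\,\mathsf W\big(\kappa-\tfrac\delta4\big)\le Ce^{-N\delta^2/4}\,\mathsf W(\kappa).
$$

The last step uses the Laguerre asymptotics $\log\mathsf W=4N\int_0^\kappa\sqrt{1+y^2}\,dy-\frac12\log N+O(1)$ [4, 22].

Neither estimate involves $\lambda$. On the other hand, $N^{-1}\log\dim S_k\le(1+f)\log(1+f)-f\log f$, which tends to zero as $f=4\kappa/\ell\to0$. For large $\lambda$ we conclude that

$$
\frac{W_{S_k}}{\mathsf W(\kappa)}\le(1-e^{-\ell d})^{-N}+Ce^{-cN},
$$

and (1.14) follows.

**Individual coefficients.** Equation (3.3) can be written as

$$
W_{S_k}=\frac1{h_{N-1}}\int du\;e^{4N\kappa u-2Nu^2}\big\langle\det(u-X)^2\,e^{\operatorname{Tr}g(X-u)}\big\rangle_{N-1}.
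$$

The same integral with $g=0$ is $\mathsf W(\kappa)$. At large $\lambda$ we have $p_*>1$ and $u_*\to\sqrt{1+\kappa^2}$. By (3.9) with $p_0=p_*$, only a neighbourhood of $u_*$ contributes.

There Lemma A and Laplace's method express each $E_n$ as a smooth function of finitely many contour integrals of $g(x-u)$ and its derivatives. For $x$ within $\delta/2$ of the cut and $u$ within $\delta/2$ of $\sqrt{1+\kappa^2}$, we have $g(x-u)=O(e^{-\ell d})$. This proves the remaining claim of Result III.

In this limit the potentials (3.8) become $\omega=-1/\sqrt{u^2-1}$ and $\nu=-u/\sqrt{u^2-1}$. Inserting them in (1.7) gives the $1/N$ term of (1.15). It agrees with the term obtained from the Laguerre equation $\mathsf W''+3\mathsf W'/\kappa=16N^2(1+\kappa^2)\mathsf W$.

## 5. Conclusions

We have obtained the $1/N$ expansion of both giant Wilson loops to all orders and at any coupling. Bose condensation produces no singularity at any order. At strong coupling the symmetric loop is given by the Laguerre formula up to exponentially small terms. For the antisymmetric loop, the two leading strong-coupling terms are now known at every order in $1/N$.

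The formulas (1.11) and (1.12) are identities between series in $b$. We do not claim that they give the exact limit at finite $b$. The density (4.5) is negative in an exponentially small interval around $u$, which suggests non-perturbative corrections; see the discussion of a two-cut phase in [15].

Equation (1.9) bears on the holographic mismatch. The comparisons in [12, 11] set a term of order $\lambda$ against a D5-brane determinant of order $\lambda^0$. The two sides can now be compared at the same order. Once the Gaussian factor $(8\pi N|\nu|/\lambda)^{-1/2}$ is removed, the logarithms in (1.9) and (1.15) take a common form, up to constants:

$$
-B\log\frac{R^2}{\alpha'},\qquad (B,R)=\big(\tfrac1{12},\,L\sin\theta\big)\ \text{for D5},\qquad (B,R)=(1,\,L\kappa)\ \text{for D3}.
$$

Here $L^2=\sqrt\lambda\,\alpha'$, and $R$ is the radius of the brane in the open-string metric. The numbers $\frac1{12}$ and $1$ are the coefficients of $\log R$ in the one-loop effective actions of [8] and [9], before measure factors are included. The resulting term $-\frac16\log\sin\theta$ also coincides with the D5-brane value quoted in [10].

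The logarithms would thus match for both branes if the effective cutoff were of order $R/\alpha'$ and the measure supplied the Gaussian factor. We have derived neither statement in string theory, so the mismatch remains open.

## Appendix A. Complex and singular symbols

Let $J=[-1-\delta,1+\delta]$, and let $\mathcal F_n[g]$ be the functional (2.2) at $u=0$.

**Lemma A.** *Let $w=e^g$ on $J$, with $g$ holomorphic and bounded in a fixed complex neighbourhood of $J$. Suppose $\|w\|=\int_{\mathbb R\setminus J}|w|e^{-3x^2}dx$ is finite. Then for every $n_0$,*

$$
\langle\det w(X)\rangle=\exp\Big(\sum_{n\le n_0}N^{1-n}\mathcal F_n[g]\Big)\Big[1+O(N^{-n_0})+O\big(e^{\|w\|e^{-cN}}-1\big)\Big],
$$

*uniformly for bounded families of $g$.*

*Proof.* For real $g$ and $w=0$ outside $J$, this is the one-cut expansion of [19] for the potential $2x^2-g/N$.

For complex $g$, write $g=g_{(1)}+ig_{(2)}$ with both parts holomorphic and real on $J$. Let $Z(z)$ be the average for $g_{(1)}+zg_{(2)}$, divided by $e^{N\mathcal F_0[g_{(1)}+zg_{(2)}]}$. It is entire, and $|Z(z)|\le Z(\operatorname{Re}z)$, so it is bounded on $|z|\le2$ uniformly in $N$. Its difference from the truncated expansion is bounded on this disc and is $O(N^{-n_0})$ on $[-2,2]$. By the two-constants theorem the difference is $O(N^{-cn_0})$ at $z=i$, with $c>0$ independent of $n_0$. Since $n_0$ is arbitrary, the expansion holds at $z=i$.

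To include eigenvalues outside $J$, let $\tilde w=|w|$ on $J$ and $\tilde w=1$ elsewhere. The ensemble weighted by $\det\tilde w$ is determinantal with a positive kernel. By Hadamard's inequality, its $m$-point density is at most the product of one-point densities. By the variational formula for the Christoffel function, its one-point density is at most $\sup\tilde w/\inf\tilde w$ times the Gaussian one, which is $O(e^{-cNx^2})$ outside $J$. Configurations with $m\ge1$ eigenvalues outside $J$ therefore contribute at most

$$
\langle\det\tilde w\rangle\,\frac{(\|w\|e^{-cN})^m}{m!}.
$$

The same estimate with $w=\tilde w$ shows that $\langle\det\tilde w\rangle=O(|e^{N\mathcal F_0}|)$. Summing over $m$ completes the proof. ∎

If $w$ has a simple pole at a non-real point $z$ away from $J$, then $\|w\|=O(1+|\log|\operatorname{Im}z||)$. The last error term is then $O(e^{-cN}|\operatorname{Im}z|^{-1/2})$, which is integrable across the real axis. The lemma also applies to $\langle\cdot\rangle_{N\pm1}$, after a factor $e^{\pm2x^2}$ is absorbed into $w$.

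## Appendix B. Hermite decomposition

The argument below uses the pairing of orthogonal polynomials with their Cauchy transforms, as in the Riemann–Hilbert problem of [23].

**Lemma B.** *Fix $M\ge2$. The decomposition (3.4) holds for $|\operatorname{Re}u|<M+1$, $|\operatorname{Im}u|<\pi/2\ell$. In this domain $\alpha_N$ and $\beta_N$ are holomorphic and have uniform asymptotic expansions in non-negative powers of $1/N$.*

*Proof.* Put $w=w_u$. Partial fractions give

$$
C_n^w(z):=\Big\langle\det\frac{w(X)}{z-X}\Big\rangle_n=\int_{\mathbb R}\frac{Q_n^w(x)}{z-x}\,dx .
$$

So $C_n^w$ jumps by $-2\pi iQ_n^w$ across the real axis. For $w=1$, the three-term recurrence gives the Wronskian identity

$$
C_NQ_{N+1}-C_{N+1}Q_N=\frac{e^{-2Nz^2}}{h_N}.
$$

Define

$$
\begin{aligned}
\alpha(z)&=h_Ne^{2Nz^2-NT(u)}\big(C_N^wQ_{N+1}-C_{N+1}Q_N^w\big),\\
\beta(z)&=h_Ne^{2Nz^2-NT(u)}\big(C_NQ_N^w-C_N^wQ_N\big).
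\end{aligned}
$$

The Wronskian identity implies $\alpha Q_N+\beta Q_{N+1}=e^{-NT}Q_N^w$. The jumps cancel in both brackets. Hence $\alpha$ and $\beta$ are holomorphic on and inside the rectangle with corners $\pm2M\pm i\pi/\ell$.

On the boundary of the rectangle, $\log(z-x)$ is holomorphic for $x$ near $[-1,1]$, so Lemma A applies to every average. Each product contains one determinant of $z-X$ and one inverse determinant. The factors $\exp\big(\pm N\int\rho\log(z-x)\,dx\big)$ therefore cancel. So do $e^{\pm2Nz^2}$ and $e^{\pm NT}$, while $h_N/h_{N-1}=1/4$.

What remains is a series in $1/N$, with an exponentially small integrable error where the boundary crosses the real axis. Cauchy's formula carries the expansion to the interior. Setting $z=u$ proves the lemma. ∎

## Appendix C. The constant term

At $u=0$ we have $\omega=\ell/4$ and $\mathcal F_0'=-\ell/2$. We also have $\ell\,\partial_\ell\mathcal F_1=\omega^2+\nu^2$; see [12] and Eq. (2.19) of [15]. Hence $\ell\,\partial_\ell H(0)=\nu^2$, and $H(0)$ vanishes at $\ell=0$.

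Insert $\tanh\frac y2=2\int_0^\infty\frac{\sin yq}{\sinh\pi q}\,dq$ into

$$
\nu=\frac\ell{2\pi}\int_0^1\frac{x\tanh(\ell x/2)}{\sqrt{1-x^2}}\,dx .
$$

The $x$-integral gives a Bessel function:

$$
\nu=\frac\ell{2\pi}\big[1-\varphi(\ell)\big],\qquad \varphi(y)=\int_0^\infty J_1(yq)\psi(q)\,dq,\qquad \psi(q)=\frac1q-\frac\pi{\sinh\pi q}.
$$

Thus

$$
H(0)=\frac\lambda{8\pi^2}+\frac1{4\pi^2}\int_0^\ell y\,(\varphi^2-2\varphi)\,dy.
$$

Parseval's identity for the Hankel transform gives $\int_0^\infty y\varphi^2dy=\int_0^\infty\psi^2\,dq/q$. For the linear term we use the Mellin transform

$$
\int_0^\infty y^{1-\sigma}\varphi\,dy=2^{1-\sigma}\frac{\Gamma(\frac{3-\sigma}2)}{\Gamma(\frac{1+\sigma}2)}\int_0^\infty q^{\sigma-2}\psi\,dq.
$$

It follows from Fubini's theorem for $\frac32<\sigma<2$ and continues to $0<\sigma<2$.

Both integrals have the pole $\pi^2/6\sigma$ at $\sigma=0$, since $\varphi\sim\pi^2/6y^2$ at infinity and $\psi\sim\pi^2q/6$ at zero. The prefactor is $1+\sigma(\gamma+\log2-1)+O(\sigma^2)$, where $\gamma$ is Euler's constant. Comparing finite parts gives

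$$
\int_0^\ell y\varphi\,dy=\int_{1/\ell}^\infty\frac\psi{q^2}\,dq+\frac{\pi^2}6(\gamma+\log2-1)+o(1).
$$

Combining the two terms,

$$
H(0)=\frac\lambda{8\pi^2}-\frac{\gamma+\log2-1}{12}+\frac14\int_{\pi/\ell}^\infty\Big(\frac1{\sinh^2y}-\frac1{y^2}\Big)\frac{dy}y+o(1).
$$

For $0<\sigma<2$ the Mellin transform of the bracket is

$$
2^{2-\sigma}\Gamma(\sigma)\zeta(\sigma-1)=-\frac1{3\sigma}+\frac{\gamma+\log2}3+4\zeta'(-1)+O(\sigma).
$$

The last integral is therefore $\frac13\log(\pi/\ell)+\frac13(\gamma+\log2)+4\zeta'(-1)+o(1)$, which gives the constant in (4.3). The terms that vanish at large $\ell$ follow by integrating the series (4.1) for $\nu^2/\ell$.

## References

1. J. K. Erickson, G. W. Semenoff and K. Zarembo, *Wilson loops in N=4 supersymmetric Yang-Mills theory*, hep-th/0003055.
2. N. Drukker and D. J. Gross, *An exact prediction of N=4 SUSYM theory for string theory*, hep-th/0010274.
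3. V. Pestun, *Localization of gauge theory on a four-sphere and supersymmetric Wilson loops*, arXiv:0712.2824.
4. N. Drukker and B. Fiol, *All-genus calculation of Wilson loops using D-branes*, hep-th/0501109.
5. S. Yamaguchi, *Wilson loops of anti-symmetric representation and D5-branes*, hep-th/0603208.
6. J. Gomis and F. Passerini, *Holographic Wilson loops*, hep-th/0604007.
7. S. A. Hartnoll and S. P. Kumar, *Higher rank Wilson loops from a matrix model*, hep-th/0605027.
8. A. Faraggi, W. Mück and L. A. Pando Zayas, *One-loop effective action of the holographic antisymmetric Wilson loop*, arXiv:1112.5028.
9. E. I. Buchbinder and A. A. Tseytlin, *The 1/N correction in the D3-brane description of circular Wilson loop at strong coupling*, arXiv:1404.4952.
10. A. Faraggi, J. T. Liu, L. A. Pando Zayas and G. Zhang, *One-loop structure of higher rank Wilson loops in AdS/CFT*, arXiv:1409.3187.
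11. L. Chen, V. Mishnyakov and K. Zarembo, *Giant Wilson loops from Fredholm determinants*, arXiv:2610.20493.
12. J. Gordon, *Antisymmetric Wilson loops in N=4 SYM beyond the planar limit*, arXiv:1708.05778.
13. A. F. Canazas Garay, A. Faraggi and W. Mück, *Antisymmetric Wilson loops in N=4 SYM: from exact results to non-planar corrections*, arXiv:1807.04052.
14. X. Chen-Lin, *Symmetric Wilson loops beyond leading order*, arXiv:1610.02914.
15. K. Okuyama, *Phase transition of anti-symmetric Wilson loops in N=4 SYM*, arXiv:1709.04166.
16. K. Okuyama, arXiv:1808.10161; A. F. Canazas Garay, A. Faraggi and W. Mück, arXiv:1906.03816.
17. M. Horikoshi and K. Okuyama, *α′-expansion of anti-symmetric Wilson loops in N=4 SYM from Fermi gas*, arXiv:1607.01498.
18. S. Yamaguchi, *Semi-classical open string corrections and symmetric Wilson loops*, hep-th/0701052.
19. G. Borot and A. Guionnet, *Asymptotic expansion of β matrix models in the one-cut regime*, Commun. Math. Phys. 317 (2013) 447.
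20. J. Ambjørn, L. Chekhov, C. F. Kristjansen and Yu. Makeenko, *Matrix model calculations beyond the spherical limit*, hep-th/9302014.
21. B. Eynard, *Topological expansion for the 1-Hermitian matrix model correlation functions*, hep-th/0407261.
22. S. Kawamoto, T. Kuroki and A. Miwa, Phys. Rev. D 79 (2009) 126010, arXiv:0812.4229.
23. A. S. Fokas, A. R. Its and A. V. Kitaev, *The isomonodromy approach to matrix models in 2D quantum gravity*, Commun. Math. Phys. 147 (1992) 395.
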